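\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Optimal rounding time for volume preserving flows]
{The optimal rounding time for the volume preserving flow by powers of $k$-th mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Volume preserving flow, mixed volume, rounding time, Wulff shape.}
\subjclass[2020]{53E10; 52A39}

\begin{abstract}
We ask how long a closed convex hypersurface in $\RR^{n+1}$ takes to become round when it moves by $E_k^{\alpha/k}$ together with a global term preserving a function of the mixed volumes $V_{n+1}$ and $V_{n+1-k}$. Andrews and Wei proved convergence to a sphere, with constants depending on the initial hypersurface. We prove a differential inequality for the isoperimetric ratio whose constant depends only on $n$ and $\alpha$, and show that smooth exponential convergence with universal constants begins after a time controlled by the initial diameter alone. We find the exact order of this time for the volume preserving flow for all $n$, $k$ and $\alpha$, and for every constraint when $k<n$. In the volume preserving case it is bounded over all initial hypersurfaces of given volume if and only if $\alpha>n$, or $k=n$ and $\alpha<n/(n+2)$. The differential inequality also holds for anisotropic flows, independently of the curvature of the Wulff shape, and so gives exponential convergence in the crystalline limit.
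\end{abstract}

\maketitle

\section{Introduction}

Let $X_0$ parametrise a smooth closed hypersurface $M_0=\partial\Omega_0\subset\RR^{n+1}$ which is strictly convex, meaning that its principal curvatures are positive. For $k\in\{1,\dots,n\}$ and $\alpha>0$ we study the hypersurfaces $M_t=\partial\Omega_t$ given by
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=\big(\phi(t)-E_k^{\alpha/k}\big)\nu,\qquad X(\cdot,0)=X_0 .
\end{equation}
Here $\nu$ is the outward normal and $E_k$ is the $k$-th elementary symmetric function of the principal curvatures, normalised by $E_k(1,\dots,1)=1$. The global term is specified through the mixed volumes and the associated radii
\[
V_{n+1}=(n+1)|\Omega|,\qquad V_{n-j}=\int_{\partial\Omega}E_j\,d\mu,\qquad r_j=(V_j/V_0)^{1/j}.
\]
Given a smooth function $G$ on $\{(a,b):a\ge b>0\}$ with $G_a,G_b\ge0$ and $G_a+G_b>0$, we take the $\phi(t)$ for which $G(r_{n+1-k},r_{n+1})$ is constant. Thus $G=b$ preserves the volume and $G=a$ preserves $V_{n+1-k}$.

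Andrews and Wei \cite[Theorem 1.1]{AW} proved that the solution is smooth and strictly convex for all $t\ge0$, and converges smoothly to a sphere whose radius $\bar r$ satisfies $G(\bar r,\bar r)=G(r_{n+1-k},r_{n+1})$. They identify the limit by compactness, so their proof gives no bound on the time needed to approach it. Our aim is to find the optimal bound.

By scaling we always assume $\bar r=1$. We use the following power of the isoperimetric ratio:
\[
\sigma=\Big(\frac{r_{n+1-k}}{r_{n+1}}\Big)^{1/\chi}\ge1,\qquad \chi=\frac{k}{n(n+1-k)} .
\]
The \emph{rounding time} $t_*$ of a solution is the least $t\ge0$ from which on the outer radius $\rho_+$ is at most twice the inner radius $\rho_-$. For $m\ge1$ and $D\ge2$ put
\[
\Theta_m(D)=\begin{cases}D^{1-\alpha/m},&\alpha<m,\\ \log D,&\alpha=m,\\ 1,&\alpha>m.\end{cases}
\]
Our first result removes from the convergence theorem all dependence on $M_0$, except through its diameter.

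\begin{thm}\label{thm1}
Let $k\in\{1,\dots,n\}$ and $\alpha>0$. Let $M_t$ solve \eqref{flow}, for any $G$, with $\bar r=1$ and $\operatorname{diam}\Omega_0\le D$. There are positive constants $c,C,C_l$, depending only on $n$, $\alpha$ and the index $l$, such that:
\begin{enumerate}[\rm(i)]
\item $\displaystyle\frac{d\sigma}{dt}\le-c\,\sigma^{\frac\alpha n-1}(\sigma-1)$ for all $t\ge0$;
\item $t_*\le C\,\Theta_n(D)$;
\item for some $p\in\RR^{n+1}$, all $l\ge0$ and all $t\ge t_*+C$, the support function $s(z,t)$ of $M_t$ satisfies
\[
\big\|s(z,t)-1-\langle p,z\rangle\big\|_{C^l(\Sn)}\le C_l\,e^{-\lambda(t-t_*)},\qquad \lambda=\frac{\alpha(n+2)}{n}.
\]
\end{enumerate}
\end{thm}

The number $\lambda$ is the decay rate of the slowest stable mode of the linearised flow. What remains is to determine
\[
T_*(D)=\sup\{t_*:\ \bar r=1,\ \operatorname{diam}\Omega_0\le D\}.
\]
For $x\ge1$ let $\varrho(x)$ be the value of $r_{n+1}$ which the constraint forces when $\sigma=x$. That is, $G(x^\chi\varrho,\varrho)=G(1,1)$. Put
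\begin{equation}\label{ThetaG}
\Theta_G(D)=\int_1^\infty\min\{x\varrho(x),D\}\,\varrho(x)^\alpha\,x^{-1-\frac\alpha n}\,dx .
\end{equation}
We write $X\asymp Y$ if $cY\le X\le CY$ with positive constants depending only on $n$ and $\alpha$.

\begin{thm}\label{thm2}
There is $D_0=D_0(n,\alpha)$ such that the following hold for $D\ge D_0$.
\begin{enumerate}[\rm(i)]
\item If $k<n$, then $T_*(D)\asymp\Theta_G(D)$ for every $G$. In particular $T_*(D)\asymp\Theta_n(D)$ if the volume is preserved, and $T_*(D)\asymp\Theta_{n-k}(D)$ if $V_{n+1-k}$ is preserved.
\item If $k=n$ and the volume is preserved, then
\[
T_*(D)\asymp\begin{cases}
\Theta_n(D),&\alpha>\frac n{n+1},\\[2pt]
\big(D^n/\log D\big)^{\frac1{n+1}},&\alpha=\frac n{n+1},\\[2pt]
D^{(n+2)\alpha-n},&\frac n{n+2}<\alpha<\frac n{n+1},\\[2pt]
\log D,&\alpha=\frac n{n+2},\\[2pt]
1,&\alpha<\frac n{n+2}.
\end{cases}
\]
\end{enumerate}
\end{thm}

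\begin{rem}
The volume preserving flow therefore converges uniformly over all strictly convex initial hypersurfaces of a given volume exactly when $\alpha>n$, or $k=n$ and $\alpha<n/(n+2)$. For $k=n$ and general $G$ we prove only the upper bound $T_*\le C\Theta_G$. It shows that $T_*$ is bounded when $V_1$ is preserved.
\end{rem}

Convergence for $k=\alpha=1$ goes back to Gage \cite{Gage} for curves and to Huisken \cite{Hui} in higher dimensions. For $n=k=\alpha=1$, the exponential decay in Theorem \ref{thm1}(i) already follows from the inequality $\int\kappa^2ds\ge\pi L/A$ used in \cite{Gage}. McCoy \cite{McC} treated many speeds of degree one, and Cabezas-Rivas and Sinestrari \cite{CS} treated higher powers of $E_k$ under a pinching condition. The monotonicity of an isoperimetric ratio was used in place of pinching by Andrews \cite{And01}, Sinestrari \cite{Sin}, Bertini and Sinestrari \cite{BS}, and in \cite{AW}. Andrews, Lei, Wei and Xiong \cite{ALWX} extended this method to smooth anisotropies. Quantitative versions of Alexandrov's theorem have been applied to the volume preserving mean curvature flow, for instance by Julin and Niinikoski \cite{JN}, and Santilli \cite{San} proved a compactness theorem for convex bodies with almost constant $E_k$. We know of no earlier determination of the rounding time for \eqref{flow}.

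The main step is a lower bound for the dissipation of $\sigma$ (Proposition \ref{static}) which holds for every smooth strictly convex body, with no bound on curvature or diameter and no smallness assumption. Its proof combines the Minkowski formulas with two known techniques. One is the Montiel--Ros proof of the Heintze--Karcher inequality \cite{MR,HLMG}, which we truncate at the inradius. The other is the use of Reilly's formula to quantify Minkowski's quadratic inequality, due to Kolesnikov and Milman \cite{KM} and Shenfeld and van Handel \cite{SvH}. The small perturbation theorem of Savin \cite{Sav}, in the parabolic form of Wang \cite{Wang}, then gives smooth estimates independent of the initial curvature.

For $k<n$ we show that the resulting bound is attained by long bodies of revolution, using a barrier for their radii of curvature. For $k=n$ we use flat ellipsoids instead, and for $\alpha\le n/(n+1)$ the bound must be improved. There we combine an entropy monotonicity in the spirit of Andrews \cite{And94} with the support function integral of Andrews, Guan and Ni \cite{AGN}.

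In \S\ref{sec:gen} we draw consequences for anisotropic and crystalline flows and for ancient solutions.

\section{Preliminaries}\label{sec:pre}

Sections \ref{sec:pre}--\ref{sec:haus} are written relative to a Wulff shape. Fix a smooth strictly convex body $W$, with support function $\gamma$, such that
\begin{equation}\label{R0}
R_0^{-1}B\subset W\subset R_0B,
\end{equation}
where $B$ is the unit ball. Constants, including those implied by $\asymp$, depend only on $n$, $\alpha$ and $R_0$ unless we say otherwise. Theorems \ref{thm1} and \ref{thm2} concern $W=B$.

\subsection{Mixed volumes and Alexandrov--Fenchel inequalities}
Let $\Omega$ be smooth and strictly convex, and let $M=\partial\Omega$. Let $\nu_W(x)$ be the point of $\partial W$ with outward normal $\nu(x)$, and let $\kappa=(\kappa_1,\dots,\kappa_n)$ be the eigenvalues of $d\nu_W$. They are positive. Write $E_j=E_j(\kappa)$, $d\mu=\gamma(\nu)\,d\mathcal H^n$ and $u=\langle x,\nu\rangle/\gamma(\nu)$. The mixed volumes $V_j=(n+1)V(\Omega[j],W[n+1-j])$ satisfy \cite{Schn,ALWX}
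\begin{equation}\label{mink}
V_{n-j}=\int_ME_j\,d\mu,\qquad V_{n+1-j}=\int_MuE_j\,d\mu,\qquad \int_M\frac{\langle p,\nu\rangle}{\gamma(\nu)}E_j\,d\mu=0
\end{equation}
for $0\le j\le n$ and $p\in\RR^{n+1}$. Define $r_j$ and $\sigma$ as before. With $q_j=V_{j-1}/V_j$, the Alexandrov--Fenchel inequalities read
\[
q_1\le q_2\le\dots\le q_{n+1}.
\]
In particular $r_j$ is non-increasing in $j$. We set
\[
\beta=\frac\alpha k,\qquad f=E_k,\qquad F=f^\beta,\qquad \Lambda=\frac{V_{n+1-k}}{V_{n+1}},\qquad \varepsilon=\frac{q_{n+1}}{q_1}-1,
\]
and write $\bar f$, $\bar F$ for the averages with respect to $d\mu$. Then
\begin{equation}\label{prod}
\bar f=q_{n+1-k}\cdots q_n\ \le\ q_{n+2-k}\cdots q_{n+1}=\Lambda .
\end{equation}
We also have
\begin{equation}\label{sig}
\Lambda^{1/k}=\sigma^{1/n}/r_{n+1},\qquad r_1\le\sigma r_{n+1},\qquad \sigma^{1/n}\le1+\varepsilon .
\end{equation}
The first identity restates the definition of $\sigma$. The second relation follows from $V_1/V_{n+1}=q_2\cdots q_{n+1}\le\Lambda^{n/k}$. The third follows from $\Lambda^{1/k}\le q_{n+1}$ and $r_{n+1}\le r_1=1/q_1$.

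Let $a_1\le\dots\le a_{n+1}$ be the semi-axes of the John ellipsoid of $\Omega$. Comparing $\Omega$ with boxes and using the monotonicity of mixed volumes gives
\begin{equation}\label{john}
V_j\asymp a_{n+2-j}\cdots a_{n+1}.
\end{equation}
So $r_1\asymp\operatorname{diam}\Omega$, and an upper bound on $r_1$ together with a lower bound on $r_{n+1}$ bounds the inradius from below.

\subsection{Evolution equations}
The flow relative to $W$ is
\begin{equation}\label{flowW}
\partial_tX=(\phi-F)\,\nu_W,
\end{equation}
or $\partial_ts=\gamma\,(\phi-F)$ in terms of the support function. Along it,
\[
\frac d{dt}V_{n+1-j}=(n+1-j)\int_{M_t}E_j(\phi-F)\,d\mu .
\]
Define the dissipation
\[
\PP=\int_M(f-\bar f)(f^\beta-\bar f^\beta)\,d\mu=\int_M(f-\bar f)F\,d\mu\ \ge0 .
\]
The constraint makes $\phi$ a weighted mean of $\bar F$ and $\int fF\,d\mu/\int f\,d\mu$. Hence
\begin{equation}\label{phi}
\bar F\le\phi\le\bar F+\PP/V_{n-k},\qquad \phi\le\max F .
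\end{equation}
Since $\int f(\phi-F)\,d\mu=\bar fV_n(\phi-\bar F)-\PP$, we obtain from \eqref{prod}
\begin{equation}\label{dsig}
\chi\frac d{dt}\log\sigma=-\frac{\PP+(\Lambda-\bar f)V_n(\phi-\bar F)}{V_{n+1-k}}\le-\frac{\PP}{V_{n+1-k}} .
\end{equation}

The function $b\mapsto G(x^\chi b,b)$ is strictly increasing, and it takes the value $G(1,1)$ somewhere in $[x^{-\chi},1]$. So $\varrho$ is well defined, and implicit differentiation gives
\begin{equation}\label{rho}
\varrho(1)=1,\qquad -\chi\le\frac{d\log\varrho}{d\log x}\le0 .
\end{equation}
Along a solution with $\bar r=1$ we have $r_{n+1}=\varrho(\sigma)\le1\le r_{n+1-k}$.

\section{Decay of the isoperimetric ratio}\label{sec:decay}

\begin{prop}\label{static}
Every smooth strictly convex body satisfies
\[
\PP\ \ge\ c\,\frac{V_{n+1-k}\,\Lambda^\beta}{r_1}\,\min\{\varepsilon,1\}.
\]
\end{prop}

Both sides have the same degree under scaling. In the two lemmas below and in the proof of the proposition we therefore assume that $\bar f=1$ and that the origin lies in $\Omega$. Then
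\[
\PP=\int_M\Phi(f)\,d\mu,\qquad \Phi(x)=(x-1)(x^\beta-1),
\]
where $\Phi(x)\asymp(x-1)^2$ on $[0,2]$ and $\Phi(x)\asymp x^{1+\beta}$ on $[2,\infty)$. By \eqref{prod}, $\Lambda=q_{n+1}/q_{n+1-k}$ and
\begin{equation}\label{order}
q_1\le q_{n+1-k}\le1\le q_n\le q_{n+1}\le\Lambda .
\end{equation}

\begin{lem}\label{lemHK}
We have $1-q_1\le C(\Lambda-1+\PP/V_n)$.
\end{lem}

\begin{proof}
If $k=n$, then $q_1=q_{n+1}/\Lambda\ge1/\Lambda$ and the claim follows. Suppose $k<n$.

For $y$ in the interior of $\Omega$, let $t$ be the largest number with $y+tW\subset\Omega$. At a contact point $x$ we have $y=x-t\nu_W(x)$ and $t\kappa_i\le1$ for all $i$. Computing $V_{n+1}=\int u\,d\mu$ with origin $y$ gives $V_{n+1}\ge tV_n$, so $t\le1/q_{n+1}\le1$. The area formula for $(x,t)\mapsto x-t\nu_W(x)$ now yields
\begin{equation}\label{HK}
V_{n+1}\le\int_MJ(\kappa)\,d\mu,\qquad J(\kappa)=(n+1)\int_0^{\min\{1,1/\kappa_{\max}\}}\prod_i(1-t\kappa_i)\,dt .
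\end{equation}
Write $\one=(1,\dots,1)$ and $e(\kappa)=\min\{|\kappa-\one|^2,1\}$. We claim that on the positive cone
\begin{align}
J&\le1-\tfrac1k(f-1)+C\Phi(f)-c\,e,\label{pt1}\\
E_n&\ge1+\tfrac nk(f-1)-C\Phi(f)-C\,e.\label{pt2}
\end{align}

The arithmetic--geometric mean and Maclaurin inequalities give $J\le1/E_1\le f^{-1/k}$. The first of these is strict unless the $\kappa_i$ are all equal. To prove \eqref{pt1}, consider first a small ball $U$ about $\one$. For $\kappa\in U$ and $\frac14\le t\le\frac12$,
\[
\prod_i(1-t\kappa_i)\le(1-tE_1)^n-c|\kappa-E_1\one|^2 .
\]
Thus $J\le f^{-1/k}-c|\kappa-E_1\one|^2$ in $U$. Also $|f^{1/k}-E_1|\le C|\kappa-E_1\one|$ in $U$, so $|\kappa-\one|^2\le C|\kappa-E_1\one|^2+C\Phi(f)$. Expanding $f^{-1/k}$ gives \eqref{pt1} in $U$.

Next, $J$ is continuous on the closed cone, $J<1$ on $\{f=1\}\setminus U$, and $J\le\frac12$ where $E_1\ge2$. By compactness there are $c_1>0$ and $0<\eta\le c_1/2$ such that $J\le1-c_1$ on $\{|f-1|\le\eta\}\setminus U$. This gives \eqref{pt1} on that set. Where $|f-1|>\eta$ we have $\Phi(f)\ge c(1+f)$ and $J\le n+1$, so \eqref{pt1} holds once $C$ is large.

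Inequality \eqref{pt2} follows from Taylor's formula in $U$. Outside $U$ it follows from $E_n\ge0$ and $e+\Phi(f)\ge c(1+f)$.

We now integrate, using $\int(f-1)\,d\mu=0$. By \eqref{HK} and \eqref{pt1}, $\int e\,d\mu\le C(\PP+V_n-V_{n+1})$. Then \eqref{pt2} gives
\[
V_n-V_0\le C(\PP+V_n-V_{n+1}).
\]
Finally $1-V_{n+1}/V_n\le\Lambda-1$ and $V_0/V_n=q_1\cdots q_{n-k}\le q_1$, both by \eqref{order}.
\end{proof}

\begin{lem}\label{lemR}
If $\varepsilon\le1$, then $\Lambda-1\le C\PP$.
\end{lem}

\begin{proof}
By \eqref{order} every $q_j$ lies in $[\frac12,2]$. So $V_j\asymp1$ for all $j$, and $\Omega$ has diameter at most $C$ and inradius at least $c$. Put
\[
\psi=\gamma(\nu)-q_{n+1}\langle x,\nu\rangle .
\]
Then $\int_M\psi\,d\mathcal H^n=V_n-q_{n+1}V_{n+1}=0$, so there is a harmonic function $w$ on $\Omega$ with $\partial_\nu w=\psi$. Let $h$ be the Euclidean second fundamental form and $H$ its trace. Reilly's formula \cite{Rei} gives
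\begin{align*}
-\int_\Omega|D^2w|^2&=\int_M\big(H\psi^2-2\langle\nabla\psi,\nabla w\rangle+h(\nabla w,\nabla w)\big)\,d\mathcal H^n\\
&\ge\int_M\big(H\psi^2-h^{-1}(\nabla\psi,\nabla\psi)\big)\,d\mathcal H^n .
\end{align*}
The last integral is the second variation of volume when $\psi$ is added to the support function. It therefore equals
\[
\frac{d^2}{d\delta^2}\Big|_{\delta=0^+}\big|(1-\delta q_{n+1})\Omega+\delta W\big|=-nV_n(q_{n+1}-q_n).
\]
By \eqref{order}, $\int_\Omega|D^2w|^2\le C(\Lambda-1)$.

Let $p=|\Omega|^{-1}\int_\Omega Dw=|\Omega|^{-1}\int_Mx\psi\,d\mathcal H^n$, so that $|p|\le C$. Set $v=(\psi-\langle p,\nu\rangle)/\gamma(\nu)$, so that $|v|\le C$. The trace and Poincar\'e constants of a convex body are controlled by its diameter and inradius. Hence
\[
\int_Mv^2d\mu\le C\int_M|Dw-p|^2d\mathcal H^n\le C\int_\Omega|D^2w|^2\le C(\Lambda-1).
\]
Because $v$ is bounded, $|f-1||v|\le\eta v^2+C_\eta\Phi(f)$ for every $\eta>0$. Using \eqref{mink},
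\[
(\Lambda-1)V_n=q_{n+1}\int_M(f-1)u\,d\mu=-\int_M(f-1)v\,d\mu\le C\eta(\Lambda-1)+C_\eta\PP .
\]
A small choice of $\eta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{static}]
If $\varepsilon\le1$, then $V_j$, $\Lambda$ and $r_1$ are comparable to $1$. The two lemmas give
\[
\varepsilon\le2\big((\Lambda-1)+(1-q_1)\big)\le C\PP .
\]

Now let $\varepsilon>1$, and fix $\eta\in(0,\frac12)$ with $C\eta\le\frac18$ for the constant $C$ of Lemma \ref{lemHK}. If $\Lambda\le1+\eta$, then $q_1\le\Lambda/2\le\frac34$, and that lemma gives $\PP\ge cV_n\ge cV_{n+1}$. This suffices, since $\Lambda\le\frac32$ and $r_1=1/q_1\ge1$.

Suppose finally that $\Lambda>1+\eta$. The function $\Phi_+$, equal to $0$ on $[0,1]$ and to $\Phi$ on $[1,\infty)$, is convex. By \eqref{mink}, $u\,d\mu/V_{n+1}$ is a probability measure under which $f$ has mean $\Lambda$. As $0\le u\le Cr_1$, Jensen's inequality gives
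\[
\PP\ge\frac c{r_1}\int_M\Phi_+(f)\,u\,d\mu\ge\frac{cV_{n+1}}{r_1}\Phi(\Lambda)\ge\frac{cV_{n+1}\Lambda^{1+\beta}}{r_1}.\qedhere
\]
\end{proof}

\begin{cor}\label{corODE}
Every smooth strictly convex solution of \eqref{flowW} with $\bar r=1$ satisfies
\[
\frac{d\sigma}{dt}\le-c\,\frac{\sigma^{\alpha/n}(\sigma-1)}{r_1\,r_{n+1}^\alpha}\le-c\,\sigma^{\frac\alpha n-1}(\sigma-1).
\]
\end{cor}

\begin{proof}
By \eqref{sig}, $\Lambda^\beta=\sigma^{\alpha/n}r_{n+1}^{-\alpha}$ and $\min\{\varepsilon,1\}\ge1-\sigma^{-1/n}\ge(1-1/\sigma)/n$. The first inequality now follows from \eqref{dsig} and Proposition \ref{static}. The second follows from $r_1\le\sigma r_{n+1}$ and $r_{n+1}\le1$.
\end{proof}

This proves Theorem \ref{thm1}(i).

\section{Hausdorff convergence}\label{sec:haus}

\begin{prop}\label{haus}
Let $\Omega_t$, $t\ge0$, solve \eqref{flowW} with $\bar r=1$, and suppose $\sigma(t_0)\le A$. Then there is $p\in\RR^{n+1}$ such that
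\[
d_H(\Omega_t,W+p)+\int_t^\infty|\phi-1|\,dt'\le Ce^{-c(t-t_0)}\qquad\text{for }t\ge t_0+C,
\]
where the constants may also depend on $A$.
\end{prop}

\begin{proof}
Let $t\ge t_0$. Corollary \ref{corODE} gives $\sigma-1\le Ce^{-c(t-t_0)}$. All the radii $r_j$ lie in the interval $[r_{n+1},\sigma r_{n+1}]$, which contains $1$. Hence $r_j\asymp1$ and $|\bar f^\beta-1|\le C(\sigma-1)$. By \eqref{dsig}, $\int_t^\infty\PP\,dt'\le Ce^{-c(t-t_0)}$.

We have $|x^\beta-1|\le C(\Phi(x)^{1/2}+\Phi(x))$ for $x\ge0$. Together with \eqref{phi}, this gives
\[
|\phi-\bar f^\beta|+\int_{M_t}|\phi-F|\,d\mu\le C(\PP^{1/2}+\PP).
\]
Applying the Cauchy--Schwarz inequality on unit time intervals and summing, we find that the integral of the right-hand side over $[t,\infty)$ is at most $Ce^{-c(t-t_0)}$. This proves the estimate for $\phi$. It also shows that $|\Omega_t\triangle\Omega_{t'}|\le Ce^{-c(t-t_0)}$ for all $t'\ge t$.

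These bodies have bounded diameter and inradius bounded below. If $x\in\Omega_t$ has distance $d$ from $\Omega_{t'}$, then $\Omega_t\cap B_d(x)$ has volume at least $c\min\{d,1\}^{n+1}$, and likewise with $t,t'$ exchanged. So $d_H(\Omega_t,\Omega_{t'})\le Ce^{-c(t-t_0)}$ for $t'\ge t\ge t_0+C$. The limit body has $r_n=r_{n+1}=1$. By the equality case of Minkowski's inequality \cite[\S7.2]{Schn} it is a translate of $W$.
\end{proof}

From now until \S\ref{sec:gen} we take $W=B$. Then $\partial_ts=\phi-F(\tau)$, where $\tau=\bar\nabla^2s+s\bar g$ is the matrix of radii of curvature on $(\Sn,\bar g)$, and $F$ is decreasing in $\tau$.

\begin{prop}\label{upper}
For all $k$ and $G$ we have $t_*\le C\Theta_G(D)\le C\Theta_n(D)$.
\end{prop}

\begin{proof}
We first bound $r_1$ by the reflection argument of Chow and Gulliver \cite{CG}. Put the origin in $\Omega_0$, so that $s(\cdot,0)$ is $D$-Lipschitz. For a unit vector $e$, the function
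\[
\tilde s(z,t)=s(z-2\langle z,e\rangle e,t)+2D\langle z,e\rangle
\]
solves the same equation as $s$, with the same $\phi(t)$. On the hemisphere $\{\langle z,e\rangle\ge0\}$ we have $s\le\tilde s$ at $t=0$, and $s=\tilde s$ on its boundary. So $s\le\tilde s$ there for all $t$. As $e$ is arbitrary, $\max s-\min s\le2D$. Since $\min s\le r_{n+1}\le1$, it follows that $r_1\le2D+1$.

While $\sigma\ge2$, Corollary \ref{corODE} and \eqref{sig} now give
\[
\frac{d\sigma}{dt}\le-c\,\frac{\sigma^{1+\alpha/n}}{\min\{\sigma\varrho(\sigma),D\}\,\varrho(\sigma)^\alpha}.
\]
Thus $\sigma\le2$ by the time $C\Theta_G(D)$, and Proposition \ref{haus} gives $t_*\le C\Theta_G(D)+C$. By \eqref{rho}, $\Theta_G(D)\ge c$. Since $\varrho\le1$, we also have $\Theta_G(D)\le\int_1^\infty\min\{x,D\}x^{-1-\alpha/n}dx\asymp\Theta_n(D)$.
\end{proof}

This proves Theorem \ref{thm1}(ii). For $G=b$ we have $\varrho=1$ and $\Theta_G\asymp\Theta_n$. For $G=a$ we have $\varrho=x^{-\chi}$. The substitution $y=x^{\chi+1/n}$, for which $x\varrho=y^{n-k}$, then gives $\Theta_G\asymp\Theta_{n-k}$ if $k<n$, and $\Theta_G\asymp1$ if $k=n$.

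\section{Smooth convergence}\label{sec:smooth}

We use two known estimates. The first is Tso's speed bound \cite{Tso}, in the form derived in \cite[\S4]{AW}: if $R_1\le\rho_-\le\rho_+\le R_2$ on $[t-1,t]$, then $F\le C(n,\alpha,R_1,R_2)$ at time $t$. The second is the following, where $Q_r=B_r\times(-r^2,0]$.

\begin{thm}[{Wang \cite[Theorem 1.1]{Wang}}]\label{wang}
Let $\mathcal F(M,P,v,x,t)$ be non-decreasing in the symmetric matrix $M$, with $\mathcal F(0,0,0,x,t)=0$. Suppose that on $\{|M|,|P|,|v|<\delta\}\times Q_1$ it is uniformly elliptic and $C^1$ with bounded gradient, and that $\nabla_M\mathcal F$ has a uniform modulus of continuity in $M$. Then there are $\mu_0,C_0>0$, depending only on these data and $n$, such that every solution of $v_t=\mathcal F(D^2v,Dv,v,x,t)$ in $Q_1$ with $|v|\le\mu_0$ satisfies $\|v\|_{C^2(Q_{1/2})}\le\delta$ and $\|v\|_{C^{2,1/2}(Q_{1/2})}\le C_0$.
\end{thm}

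\begin{proof}[Proof of Theorem \ref{thm1}{\rm(iii)}]
At time $t_*$ we have $\sigma\le2^{1/\chi}$. Apply Proposition \ref{haus} with $t_0=t_*$, and translate space and time so that $p=0$ and $t_*=0$. For $t\ge C$, the speed bound and \eqref{phi} give $F\le C$ and $0<\phi\le C$.

Fix a large $t_1$, and solve $r'=\phi-r^{-\alpha}$ on $[t_1-1,t_1]$ with $r(t_1-1)=1$. By Proposition \ref{haus} and Gronwall's inequality, $|r-1|\le Ce^{-ct_1}$ on this interval, and $|r'|\le C$. The function $v=s-r$ satisfies $|v|\le Ce^{-ct_1}$ and
\[
v_t=r^{-\alpha}-F\big(r\bar g+\bar\nabla^2v+v\bar g\big).
\]
For a large constant $C_1$, replace $F$ by $\min\{F,C_1\}$ on the positive cone and by $C_1$ off it. The new function is continuous and monotone on all symmetric matrices, and $v$ still solves the equation. Theorem \ref{wang} therefore applies in coordinate charts, with $\delta$ small, as soon as $t_1\ge C$.

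The equation is thus uniformly parabolic, with uniform $C^{2,1/2}$ bounds. Differentiating in space and applying the Schauder estimates bounds all spatial derivatives of $s$. By interpolation, $w=s-1$ satisfies
\begin{equation}\label{rate}
\|w\|_{C^l}\le C_le^{-at}\qquad\text{for all }l\text{ and }t\ge C,
\end{equation}
for some $a=a(n,\alpha)>0$.

It remains to improve the rate. We have
\[
w_t=\phi-1+\frac\alpha n(\bar\Delta+n)w+N,\qquad \|N\|_{C^l}\le C_l\|w\|_{C^{l+2}}^2\le C_le^{-2at}.
\]
Write $w=w_0+w_1+w_\perp$, where $w_0$ is constant on $\Sn$, $w_1$ is linear, and $w_\perp$ is orthogonal to constants and linear functions. Each $r_j$ equals $1+w_0+O(\|w\|_{C^2}^2)$, and $r_{n+1}\le1\le r_{n+1-k}$. Hence $|w_0|\le Ce^{-2at}$. Since $|\partial_tw_1|\le Ce^{-2at}$ and $w_1\to0$, the same bound holds for $w_1$.

On the remaining modes the spectrum of $\frac\alpha n(\bar\Delta+n)$ lies in $(-\infty,-\lambda]$. If $2a\ne\lambda$, Duhamel's formula in Sobolev spaces therefore gives \eqref{rate} with $\min\{2a,\lambda\}$ in place of $a$. After a slight initial decrease of $a$ to avoid equality, finitely many repetitions give $a=\lambda$.
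\end{proof}

\section{Lower bound of the rounding time for $k<n$}\label{sec:cigar}

Let $k<n$. Fix a unit vector $e$, put $\xi=\langle z,e\rangle$, and consider solutions whose support function is an even function of $\xi\in[-1,1]$. This symmetry is preserved by the flow, and $s$ is smooth in $\xi$ up to the endpoints. With primes for $\xi$-derivatives, the radii of curvature are
\[
\tau_2=s-\xi s'\quad(n-1\text{ times}),\qquad \tau_1=\tau_2+(1-\xi^2)s'',
\]
and
\[
F=\tau_2^{-\alpha}\Big(1-\frac kn+\frac kn\frac{\tau_2}{\tau_1}\Big)^\beta .
\]
Both partial derivatives $F_1,F_2$ with respect to $\tau_1,\tau_2$ are negative. Let $R(t)=s(0,t)$, $L(t)=s(1,t)$ and $c_k=(1-k/n)^\beta$.

\begin{lem}\label{prolate}
If $s''\ge0$ at $t=0$, then $s''\ge0$ for all $t$. Moreover
\begin{equation}\label{dR}
\phi-c_kR^{-\alpha}\ge\max\Big\{\frac{dR}{dt},0\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Let $v=s''$. Then $\tau_2'=-\xi v$ and $\tau_1'=(1-\xi^2)v'-3\xi v$. Differentiating the flow twice gives
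\[
v_t=-F_1\big((1-\xi^2)v''-5\xi v'\big)+F_2\,\xi v'+b_1(1-\xi^2)v'+b_0v,
\]
where $b_0,b_1$ are bounded on finite time intervals. At a minimum of $v$ at $\xi=\pm1$ we have $\xi v'\le0$. So the maximum principle applies on $[-1,1]$, and $v\ge0$.

It follows that $\tau_2\le R$, so $F\ge c_kR^{-\alpha}$ everywhere. Now \eqref{dR} follows from $\phi\ge\bar F$ and $dR/dt=\phi-F|_{\xi=0}$.
\end{proof}

For $\xi>0$ the radius $\tau_2$ determines $\tau_1$ and satisfies a closed equation:
\begin{equation}\label{tau2}
\begin{gathered}
\tau_1=\tau_2-(\xi^{-1}-\xi)\tau_2',\qquad \tau_1'=(2+\xi^{-2})\tau_2'-(\xi^{-1}-\xi)\tau_2'',\\
\partial_t\tau_2=\phi-F+\xi F' .
\end{gathered}
\end{equation}

\begin{lem}\label{barrier}
There is $A=A(n,\alpha)\ge1$ with the following property. If $s''\ge0$, and $\tau_2>Re^{-A\xi}$ on $(0,1]$ at $t=0$, then $\tau_2>Re^{-A\xi}$ on $(0,1]$ for all $t$.
\end{lem}

\begin{proof}
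By \eqref{tau2}, the profile $\tau_2=e^{-A\xi}$ has speed
\[
\hat F=e^{\alpha A\xi+\beta g},\qquad g=\log\Big(1-\frac kn+\frac kn\cdot\frac{\xi}{\xi+A(1-\xi^2)}\Big).
\]
We show that $\hat F$ is strictly convex on $[0,1]$ for large $A$. Clearly $g'\ge0$. On $[0,\frac12]$ the last fraction has first and second derivatives of size $O(1/A)$, so $g''\ge-C$. On $[\frac12,1]$ write $g=\Gamma(y)$, with
\[
y=1+A(\xi^{-1}-\xi)\ge1,\qquad \Gamma(y)=\log\Big(1-\frac kn+\frac k{ny}\Big).
\]
Here $\Gamma$ is convex with $-1\le d\Gamma/dy\le0$, and $0\le y''\le16A$. So $g''\ge-16A$. Consequently $\hat F''/\hat F\ge\alpha^2A^2-CA>0$ for large $A$, and therefore
\begin{equation}\label{conv}
\hat F-\xi\hat F'<\hat F(0)=c_k\qquad\text{on }(0,1].
\end{equation}

The quotient $(\tau_2-Re^{-A\xi})/\xi$ extends continuously to $\xi=0$, with value $AR>0$. If the lemma fails, there is thus a first time at which $\tau_2=Re^{-A\xi}$ at some $\xi\in(0,1]$. At that point $\partial_t\tau_2\le e^{-A\xi}dR/dt$.

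If $\xi<1$, then $\tau_2$ and the barrier have the same first derivative there, and $\tau_2''$ is at least the second derivative of the barrier. If $\xi=1$, then $\tau_1=\tau_2$, $\tau_1'=3\tau_2'$, and $\tau_2'$ is at most the derivative of the barrier. In both cases \eqref{tau2} and $F_1,F_2<0$ give $F=R^{-\alpha}\hat F$ and $F'\ge R^{-\alpha}\hat F'$. By \eqref{conv} and \eqref{dR},
\[
\partial_t\tau_2>\phi-c_kR^{-\alpha}\ge e^{-A\xi}\frac{dR}{dt},
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}{\rm(i)}]
The upper bound is Proposition \ref{upper}. For the lower bound, take $\eta\in(0,1]$ and let $s_0$ be the even function with
\[
s_0(0)=1,\qquad s_0''=\tfrac12(\xi^2+\eta^2)^{-1/2}.
\]
Then $\tau_1\ge\tau_2=1-\frac12(\sqrt{\xi^2+\eta^2}-\eta)\ge1-\frac12|\xi|$. So $s_0$ defines a smooth strictly convex body satisfying the hypotheses of Lemma \ref{barrier}, and $s_0(1)\to\infty$ as $\eta\to0$. Rescale it so that $\bar r=1$, which does not affect those hypotheses. The solution is umbilic at the poles, so Lemma \ref{barrier} gives
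\begin{equation}\label{dL}
\frac{dL}{dt}\ge-\tau_2(1,t)^{-\alpha}\ge-CR^{-\alpha}.
\end{equation}

By Lemma \ref{prolate}, $L=\max s\ge r_1\ge1$ and $\operatorname{diam}\Omega_t=2L$. The body $\Omega_t$ lies between the double cone and the cylinder of radius $R$ and length $2L$. Hence $V_{j+1}\asymp LR^j$ for $0\le j\le n$. With \eqref{sig} this gives $\sigma\asymp(r_{n+1}/R)^n\asymp L/r_{n+1}$, that is,
\[
L\asymp\sigma\varrho(\sigma),\qquad R\asymp\sigma^{-1/n}\varrho(\sigma).
\]
Since $k<n$, we have $\chi<\frac12$. By \eqref{rho}, the logarithmic derivative $d\log y/d\log x$ of $y=x\varrho(x)$ lies in $[\frac12,1]$. We may therefore regard $x^{-1/n}\varrho(x)$ as a function $m(y)$ of $y\ge1$, with $m(1)=1$ and logarithmic derivative in $[-4,-\frac1n]$. It follows that $R\asymp m(L)$ and
\[
\Theta_G(D)\asymp\int_1^\infty\min\{y,D\}\,m(y)^\alpha\,\frac{dy}y\asymp\int_1^Dm(y)^\alpha\,dy .
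\]

The initial length depends continuously on $\eta$, is at most $C$ for $\eta=1$, and tends to infinity as $\eta\to0$. For $D\ge D_0$ we can thus arrange $2L(0)=D$. At time $t_*$ we have $L\le\rho_+\le2\rho_-\le2$. Integrating \eqref{dL} gives
\[
t_*\ge c\int_2^{D/2}m(y)^\alpha\,dy\ge c\,\Theta_G(D).\qedhere
\]
\end{proof}

\section{The case of Gauss curvature}\label{sec:gauss}

In this section $k=n$ and $G=b$. When $\alpha>n$ or $\alpha<n/(n+2)$, the lower bound in Theorem \ref{thm2}(ii) follows by taking any fixed initial body with $\rho_+>2\rho_-$. When $\alpha>n/(n+1)$, the upper bound is Proposition \ref{upper}. We may therefore assume $\alpha\le n$, and we put
\[
\theta=\frac1\beta-1=\frac n\alpha-1\ge0 .
\]
With $S=\det\tau$, the flow is
\[
s_t=\phi-S^{-\beta},\qquad \phi V_n=\int_{\Sn}S^{1-\beta}dz,\qquad \int_{\Sn}sS\,dz=V_0 .
\]
Write the John ellipsoid of $\Omega_t$ as $x_0+\mathsf AB$, where $\mathsf A$ is symmetric with eigenvalues $0<a_1\le\dots\le a_{n+1}$. Then $\Omega_t\subset x_0+(n+1)\mathsf AB$. By \eqref{john}, $a_1\cdots a_{n+1}\asymp1$ and $V_n\asymp1/a_1$. For $r\ge a_1$ define
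\[
Z=\int_{\Sn}|\mathsf Az|^{-\theta}dz,\qquad \zeta(t,r)=\int_{\Sn}\Big(1+\frac{|\mathsf Az|}r\Big)^{-\theta}dz,\qquad \zeta(t)=\zeta(t,a_1).
\]
Note that $\zeta(t)\asymp a_1^\theta Z$, and that $\zeta(t,r)$ is non-decreasing in $r$.

\begin{lem}\label{ell}
For $\theta\ge n$ we have $\zeta(t,r)\asymp H(r)\prod_i\min\{1,r/a_i\}$. Here $H=1$ if $\theta>n$, and $H(r)=\log(2\max\{1,a_2/r\})$ if $\theta=n$. In particular
\begin{equation}\label{Zasy}
\zeta(t)\asymp a_1^{n+1}H(a_1),\qquad Z\asymp a_1^{n+1-\theta}H(a_1),
\end{equation}
and
\begin{equation}\label{grow}
\zeta(t,Na_1)\ge\frac{cN}{\log(2N)}\,\zeta(t)\qquad\text{for }1\le N\le a_{n+1}/a_1 .
\end{equation}
\end{lem}

\begin{proof}
Diagonalise $\mathsf A$, and let $\mathsf b$ be the diagonal matrix with entries $b_i=\max\{1,a_i/r\}$. Then $1+|\mathsf Az|/r\asymp|\mathsf bz|$, and the substitution $y=\mathsf bz/|\mathsf bz|$ gives
\[
\zeta(t,r)\asymp\frac1{\det\mathsf b}\int_{\Sn}|\mathsf b^{-1}y|^{\theta-n-1}dy .
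\]
For $\theta>n$ the integral is comparable to $1$, since $|y_1|\le|\mathsf b^{-1}y|\le1$. For $\theta=n$ it is comparable to $\log(2b_2)$, since
\[
\tfrac12\big(|y_1|+|y_2|/b_2\big)\le|\mathsf b^{-1}y|\le|y_1|+1/b_2 .
\]
This proves the first claim and \eqref{Zasy}. When $r$ increases from $a_1$ to $Na_1\le a_{n+1}$, the last factor of the product is multiplied by $N$, no factor decreases, and $H$ decreases by at most a factor $C\log(2N)$. This proves \eqref{grow}.
\end{proof}

We record two facts. First, H\"older's inequality with origin $x_0$ gives
\begin{equation}\label{holder}
\phi V_n\le\Big(\int sS\,dz\Big)^{1-\beta}\Big(\int s^{-\theta}dz\Big)^\beta\le CZ^\beta,\qquad\text{so}\quad\phi\le Ca_1Z^\beta .
\end{equation}
Second, given $t_0$ and $N\ge1$, define $t_1$ by
\begin{equation}\label{step}
\Psi:=\int_{t_0}^{t_1}\phi\,dt=Na_1(t_0).
\end{equation}
This is possible by Proposition \ref{haus}. For $t\in[t_0,t_1]$ we have $\Omega_t\subset\Omega_{t_0}+\Psi B$, which lies in a translate of $(n+1+N)\mathsf A(t_0)B$. As the volume is fixed,
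\begin{equation}\label{axes}
cN^{-n}a_i(t_0)\le a_i(t)\le CNa_i(t_0)\qquad\text{for all }i\text{ and }t\in[t_0,t_1].
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm2}{\rm(ii)}]
Take $N=1$. By \eqref{axes}, the $a_i$ and $Z$ change by bounded factors on $[t_0,t_1]$. So \eqref{holder} gives $t_1-t_0\ge cZ(t_0)^{-\beta}$.

Start from the ellipsoid with $a_1=(D/2)^{-n}$ and $a_2=\dots=a_{n+1}=D/2$, and let $t_0=0$. For large $D$ we have $\rho_+>2\rho_-$ on $[0,t_1]$, so $t_*\ge cZ(0)^{-\beta}$. If $0<\theta<n$, then $|\mathsf Az|\ge\frac D2(1-z_1^2)^{1/2}$ gives $Z(0)\le CD^{-\theta}$. If $\theta=n$, then $Z(0)\asymp D^{-n}\log D$. If $n<\theta<n+1$, then $Z(0)\asymp D^{-n(n+1-\theta)}$. These give the three bounds involving powers of $D$.

If $\theta=0$ or $\theta=n+1$, then $Z\asymp1$ at all times. So $a_{n+1}/a_1$ decreases by at most a bounded factor in each time interval of length $c$, and $t_*\ge c\log D$.
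\end{proof}

For the remaining upper bounds we assume $\theta\ge n$, so that $\beta<1$.

\begin{lem}\label{entropy}
The quantity $Q=\phi V_n^\beta$ is non-decreasing, and $Q(t)\le C\zeta(t)^\beta$.
\end{lem}

\begin{proof}
The integral $\int s_tS_t\,dz$ is the second variation of volume in the direction $s_t$. The first variation $\int s_tS\,dz$ vanishes, so the second is non-positive by the Brunn--Minkowski inequality. Hence
\[
\frac d{dt}(\phi V_n)=(1-\beta)\int(\phi-s_t)S_t\,dz\ge(1-\beta)\,\phi\,\frac{dV_n}{dt},
\]
which says that $dQ/dt\ge0$. By \eqref{holder} and $\theta\beta=1-\beta$, we have $Q\le Ca_1^{1-\beta}Z^\beta\le C\zeta^\beta$.
\end{proof}

\begin{lem}\label{double}
There is $N=N(n,\alpha)$ with the following property. If $a_{n+1}(t_0)\ge Na_1(t_0)$ and $t_1$ is given by \eqref{step}, then
\[
\zeta(t_1)\ge2\zeta(t_0)\qquad\text{and}\qquad t_1-t_0\le CZ(t_0)^{-\beta}.
\]
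\end{lem}

\begin{proof}
Until $N$ is fixed, the constants below do not depend on it. Put the origin in the interior of $\Omega_{t_1}$, and on $[t_0,t_1]$ set
\[
v=s+\int_t^{t_1}\phi\,dt',\qquad Y=\int_{\Sn}v^{-\theta}dz .
\]
Since $v_t=-S^{-\beta}<0$ and $v(\cdot,t_1)>0$, the function $v$ is positive. H\"older's inequality gives
\[
Y^{1+\beta}\le\Big(\int v^{-\theta-1}S^{-\beta}dz\Big)\Big(\int vS\,dz\Big)^\beta=\frac1\theta\frac{dY}{dt}\Big(\int vS\,dz\Big)^\beta .
\]
By \eqref{axes}, $a_1(t)\le C\Psi$, so $\int vS\,dz\le V_0+\Psi V_n\le C\Psi V_n$. Therefore
\[
-\frac d{dt}Y^{-\beta}\ge c\,(\Psi V_n)^{-\beta}.
\]
At time $t_0$ we have $v(z)\le v(z)+v(-z)\le C(|\mathsf Az|+\Psi)$, and so $Y(t_0)\ge c\Psi^{-\theta}\zeta(t_0,\Psi)$. Integrating in time and using $\theta\beta=1-\beta$, we obtain
\begin{equation}\label{life}
\int_{t_0}^{t_1}V_n^{-\beta}dt\le C\,\Psi\,\zeta(t_0,\Psi)^{-\beta}.
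\end{equation}
On the other hand, Lemma \ref{entropy} gives
\[
\Psi=\int_{t_0}^{t_1}QV_n^{-\beta}dt\le C\zeta(t_1)^\beta\int_{t_0}^{t_1}V_n^{-\beta}dt .
\]
Thus $\zeta(t_1)\ge c\,\zeta(t_0,\Psi)$. By \eqref{grow} we can now fix $N$ so that $\zeta(t_1)\ge2\zeta(t_0)$.

With $N$ fixed, $V_n\asymp1/a_1(t_0)$ on $[t_0,t_1]$. Then \eqref{life} gives $t_1-t_0\le Ca_1(t_0)^{1-\beta}\zeta(t_0)^{-\beta}\le CZ(t_0)^{-\beta}$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm2}{\rm(ii)}]
Apply Lemma \ref{double} repeatedly, starting from $t_0=0$. This produces times $t_i$ at which $\zeta_i=\zeta(t_i)$ satisfies $\zeta_{i+1}\ge2\zeta_i$. Since $\zeta\le V_0$, the process stops at some $t_j$ with $a_{n+1}<Na_1$. Then $\sigma(t_j)\le C$, and Proposition \ref{haus} gives
\[
t_*\le C+C\sum_{i<j}Z(t_i)^{-\beta}.
\]
Here $\sigma=r_1$ is non-increasing, so $a_{n+1}\le CD$ and $a_1\ge cD^{-n}$ at all times.

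If $\theta>n$, then by \eqref{Zasy}
\[
cD^{-n(n+1)}\le\zeta_i\le C,\qquad Z(t_i)^{-\beta}\asymp\zeta_i^{-\frac{(n+2)\alpha-n}{n(n+1)}} .
\]
The sum is at most $CD^{(n+2)\alpha-n}$, $C\log D$ or $C$, according as $(n+2)\alpha-n$ is positive, zero or negative.

If $\theta=n$, then $\beta=1/(n+1)$ and $Z^{n+1}\asymp\zeta H^n$, where $H=\log(2a_2/a_1)$. Consider first the indices with $a_1(t_i)\le D^{-n+1/4}$. From $a_1a_2D^{n-1}\ge c$ we get $a_2/a_1\ge cD^{n+1/2}$. So $H\asymp\log D$ and $\zeta_i\ge cD^{-n(n+1)}\log D$. As the $\zeta_i$ grow geometrically, these indices contribute at most $C(D^{-n}\log D)^{-\beta}$. The other indices have $\zeta_i\ge cD^{-(n-1/4)(n+1)}$ and $H\ge\log2$. They contribute at most $CD^{(n-1/4)\beta}$, which is of lower order.
\end{proof}

This completes the proof of Theorem \ref{thm2}.

\section{Generalizations}\label{sec:gen}

\subsection{Anisotropic and crystalline flows}
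For a smooth strictly convex $W$, Andrews, Lei, Wei and Xiong \cite{ALWX} proved that the volume preserving flow \eqref{flowW} from a smooth strictly convex body has a smooth strictly convex solution for all time, and converges to a Wulff shape in the Hausdorff sense. The constants in \S\S\ref{sec:decay}--\ref{sec:haus} depend on $W$ only through \eqref{R0}, so we can allow $W$ to be any convex body, for example a polytope.

Let $W$ and $\Omega_0$ be convex bodies of equal volume, with $W$ satisfying \eqref{R0}. Choose smooth strictly convex bodies $W^i\to W$ and $\Omega_0^i\to\Omega_0$ with $|\Omega^i_0|=|W^i|$, and let $\Omega^i_t$ be the corresponding volume preserving flows. By a \emph{limit flow} we mean a Hausdorff limit of a subsequence of the $\Omega_t^i$, locally uniform in $t\in[0,\infty)$.

\begin{thm}\label{thm3}
For all $k$, $\alpha$, $W$ and $\Omega_0$ as above, limit flows exist. Every limit flow satisfies, for some $p\in\RR^{n+1}$,
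\[
d_H(\Omega_t,W+p)\le Ce^{-c(t-T)}\qquad\text{for }t\ge T:=C\,\Theta_n\big(1+\sigma(0)\big),
\]
where $c$ and $C$ depend only on $n$, $\alpha$ and $R_0$. The same estimate holds for the smooth flow when $W$ and $\Omega_0$ are smooth and strictly convex.
\end{thm}

\begin{proof}
For a smooth flow, Corollary \ref{corODE} gives $\sigma\le2$ by the time $C\Theta_n(1+\sigma(0))$, and Proposition \ref{haus} gives the estimate. It holds uniformly for the $\Omega_t^i$ with $i$ large, because mixed volumes are continuous.

It remains to prove compactness, and for this we let the constants depend on $\sigma(0)$. The diameters and inradii of the $\Omega^i_t$ are uniformly controlled, and $\int_0^\infty\PP\,dt\le C$ by \eqref{dsig}. H\"older's inequality gives
\[
\int|\phi-F|\,d\mu\le2\int F\,d\mu\le C(1+\PP)^{\frac\beta{1+\beta}}.
\]
Hence $|\Omega^i_t\triangle\Omega^i_{t'}|\le C|t-t'|^{1/(1+\beta)}$ for $|t-t'|\le1$. As in the proof of Proposition \ref{haus}, the flows are then equicontinuous in the Hausdorff distance, and the Arzel\`a--Ascoli theorem gives a limit flow. The centres $p^i$ are bounded because the bodies $\Omega^i_T$ are, so the estimate passes to the limit.
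\end{proof}

We do not claim that limit flows are unique. For $k=\alpha=1$, convergence of convex crystalline flat flows up to translation was proved by Bellettini, Caselles, Chambolle and Novaga \cite{BCCN}. Kim \cite{Kim} has treated crystalline flat flows of general bounded sets in the plane.

\subsection{Ancient solutions}
Return to $W=B$.

\begin{cor}
If $\alpha>n$, every closed, smooth, strictly convex solution of \eqref{flow} on $(-\infty,0]$ is a stationary sphere, for all $k$ and $G$. The same holds for the volume preserving flow with $k=n$ and $\alpha<n/(n+2)$.
\end{cor}

\begin{proof}
Normalise so that $\bar r=1$. In these cases $T_*$ is bounded. Apply Theorem \ref{thm1}(iii) to the solution started at time $t_0$, and let $t_0\to-\infty$. This shows that every $M_t$ is a unit sphere, on which the speed vanishes.
\end{proof}

\end{document}
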